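\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\LH}{\Lambda_{\mathrm{Heis}}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}

\title[Invariant random subsets and nilmanifolds]{$\ASL_d(\mathbb Z)$-invariant random subsets of $\mathbb Z^d$ come from nilmanifolds}
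\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of a recent paper of Fr\k{a}czyk and Machado says that every $\ASL_d(\Z)$-invariant random subset of $\Z^d$, $d\geq 3$, can be sampled from a Haar-random polynomial with values in a torus, up to an invariant error of arbitrarily small intensity. We show that this is false as stated: a set cut out by a random bracket quadratic stays at distance $1/2$ from all such processes.

We then prove that the statement holds once tori are replaced by nilmanifolds. The proof is short and also covers $d=2$. It uses no property (T), cocycle superrigidity or measure classification. Their role is taken by the observation that the approximating nilsequences of least dimension come in finite families and have equidistributed $\ASL_d(\Z)$-orbits.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invariant random subsets}
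Call a random subset $\Lambda\subset\Z^d$ \emph{invariant} if its law is preserved by $\ASL_d(\Z)=\SL_d(\Z)\ltimes\Z^d$. Its \emph{intensity} is $\mathbb P[0\in\Lambda]$. This paper gives a short proof of a classification of such sets for $d\geq 2$. We begin with three examples.

The first is a uniformly chosen member of the finite orbit of a periodic set. The second is $\{t: P(t)\in[0,1/2)\}$, where $P\colon\Z^d\to\T=\R/\Z$ is a Haar-random polynomial of degree at most $k$.

Fr\k{a}czyk and Machado \cite[Def.~1.1]{FM} generalise these as follows. Take a closed subgroup $T_0\subset\T^m$, a closed group $K$ of polynomial maps $\Z^d\to T_0$ of degree at most $k$, and a Borel function $f\colon T_0\to[0,1]$. Pick $P\in K$ with Haar law, and retain the sites $t$ independently with probabilities $f(P(t))$. They also impose compatibility with a cocycle $\alpha$, which implies:
\begin{itemize}
\item[$(*)$] for each $\gamma\in\SL_d(\Z)$ there is $B\in\SL_m(\Z)$, preserving $T_0$ and $f$, such that $B\circ P\circ\gamma\in K$ for all $P\in K$.
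\end{itemize}
(In their notation, $B=\alpha(\gamma^{-1},x)$.) We call any process built from data satisfying $(*)$ \emph{toral}. Their main result \cite[Thm.~1.2]{FM} asserts that, for $d\geq3$ and $\varepsilon>0$, every invariant random subset has an invariant coupling with one of their processes in which the symmetric difference has intensity at most $\varepsilon$.

The third example shows that this assertion needs correcting. Let $\ell_1,\ell_2$ be real affine forms and $Q$ a real quadratic polynomial on $\Z^d$, with all coefficients independent and uniform in $[0,1)$. Put
\[
\vartheta(t):=Q(t)-\ell_1(t)\lfloor \ell_2(t)\rfloor \bmod 1,
\qquad
\LH:=\{t:\vartheta(t)\in[0,1/2)\}.
\]
This set is invariant. Indeed, for $\gamma\in\ASL_d(\Z)$ write $\ell_i\circ\gamma=\ell_i'+m_i$, where $m_i$ has integer coefficients and $\ell_i'$ has coefficients in $[0,1)$. Then
\[
\vartheta\circ\gamma=(Q\circ\gamma-\ell_1'm_2)-\ell_1'\lfloor\ell_2'\rfloor \bmod 1 .
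\]
The pair $(\ell_1',\ell_2')$ has the law of $(\ell_1,\ell_2)$. Given $(\ell_1,\ell_2)$, the coefficients of the quadratic polynomial in parentheses are independent and uniform modulo $1$.

\begin{thm}\label{thm:counter}
Let $d\geq2$. In every translation-invariant coupling of $\LH$ with a toral process, the symmetric difference has intensity exactly $1/2$.
\end{thm}

So \cite[Thm.~1.2]{FM} cannot be proved as printed. What we prove is the same statement for a corrected class of models, in which the polynomial takes values in a nilmanifold.

A \emph{filtered nilmanifold} is a quotient $M=N/\Delta$ of a connected, simply connected nilpotent Lie group by a lattice, together with rational subspaces
\[
\operatorname{Lie}(N)=\fn_0\supset\fn_1\supset\dots\supset\fn_{k+1}=0,
\qquad [\fn_i,\fn_j]\subset\fn_{i+j}.
\]
Let $\cP(N)$ be the group of maps $\Z^d\to N$ of the form $t\mapsto\exp\bigl(\sum_\alpha t^\alpha v_\alpha\bigr)$ with $v_\alpha\in\fn_{|\alpha|}$. The $\Delta$-valued maps form a lattice $\cP(\Delta)$ in it. Thus
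\[
Y(M):=\cP(N)/\cP(\Delta)
\]
is a nilmanifold whose points are maps $\Z^d\to M$. Precomposition by $\ASL_d(\Z)$ acts by automorphisms, and so preserves its Haar measure. We write $\Z_q:=\Z/q\Z$.

\begin{defn}\label{def:process}
Let $M$ be a filtered nilmanifold, $q\geq1$, and $f\colon\Z_q^d\times M\to[0,1]$ a Borel function. The \emph{nilpolynomial process} $\Lambda(M,q,f)$ is sampled in two stages:
\begin{itemize}
\item pick $A\in\ASL_d(\Z_q)$ and $P\in Y(M)$ independently, each with Haar law;
\item given $(A,P)$, retain the sites $t\in\Z^d$ independently, with probabilities $f(At,P(t))$.
\end{itemize}
\end{defn}

These processes are invariant. The three examples arise when $M$ is a point, a circle, and the Heisenberg nilmanifold.

\begin{thm}\label{thm:main}
Let $d\geq2$, let $\Lambda$ be an invariant random subset of $\Z^d$, and let $\varepsilon>0$. There are $M,q,f$ and an $\ASL_d(\Z)$-invariant coupling of $\Lambda$ with $\Lambda(M,q,f)$ in which the symmetric difference has intensity at most $\varepsilon$.
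\end{thm}

No ergodicity is assumed. The case $d=2$ was left open in \cite{FM}. If one asks only for weak-$*$ approximation, the first example already suffices.

\begin{cor}\label{cor:periodic}
For $d\geq2$, the invariant probability measures supported on finitely many periodic sets are weak-$*$ dense among all invariant probability measures on $\{0,1\}^{\Z^d}$.
\end{cor}

\subsection{Relation to earlier work}
The problem and the first step of its solution come from \cite{FM}. Our \S\ref{sec:HK} reproves their reduction to Host--Kra factors by their method. That reduction is not affected by Theorem~\ref{thm:counter}, and neither is their corollary that weakly mixing invariant random sets are Bernoulli.

The rest of their argument \cite[\S\S2, 4--6]{FM} uses bundles of nilsystems \cite{JM}, property (T), Zimmer's cocycle superrigidity and the Benoist--Quint theorem. We replace it by two lemmas and an averaging argument. The one substantial input to these is the equidistribution theorem of Leibman and Green--Tao \cite{L2,GT12}.

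Lowering the dimension of a nilsequence by splitting off a periodic part is the factorisation method of \cite{GT12,GT10}. Lemma~\ref{lem:generic} is a relative of the counting lemma in \cite{GT10} and of \cite{L3}. Lemma~\ref{lem:finite} is in the spirit of Mozes and Shah \cite{MS}, and a minimal nilfactor also appears in \cite[\S4.1]{FM}. In form, Theorem~\ref{thm:main} resembles the representation of cubic exchangeable measures by nilspaces, due to Candela and Szegedy \cite[Thm.~1.3]{CS}.

\subsection{Outline of the proof}
In \S\ref{sec:HK} we show that $\Lambda$ is sampled independently from an invariant random field $a\colon\Z^d\to[0,1]$, almost every realisation of which is a limit of nilsequences. The difficulty is to choose the approximating nilsequence equivariantly, since $\SL_d(\Z)$ is not amenable.

We approximate $a$ within $\varepsilon$ using a filtered nilmanifold of least total dimension. In \S\ref{sec:minimal} we prove that only finitely many polynomial maps $P$ with $P(0)=\Delta$ then do the job, and that each of them has an equidistributed orbit in $Y(M)$. If either statement failed, we could lower the dimension.

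In \S\ref{sec:coupling} we pick one of these maps uniformly at random. This choice is $\SL_d(\Z)$-equivariant, and averaging over translations makes the joint law fully invariant. By equidistribution, the resulting law of $P$ is Haar. Theorem~\ref{thm:counter} is proved in \S\ref{sec:counter}, independently of \S\S\ref{sec:HK}--\ref{sec:coupling}.

\section{Notation and preliminaries}

Fix $d\geq2$, and put $G:=\ASL_d(\Z)$, $\Gamma:=\SL_d(\Z)$ and $G_q:=\ASL_d(\Z_q)$. The last group is a quotient of $G$. Translation by $t$ is denoted $\tau_t$. The group $G$ acts on $G_q$, and on maps defined on $\Z^d$, by precomposition. Integrals over nilmanifolds and finite sets refer to the invariant probability measure.

\subsection{Nilmanifolds and rational points}
Nilpotent Lie groups are connected and simply connected unless we say otherwise, and we identify them with their Lie algebras by $\exp$. A lattice $\Delta\subset N$ determines a rational structure. Rational subgroups are connected, and all our lattices consist of rational points. We use the following facts of Malcev theory \cite[Ch.~5]{CG}.
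\begin{itemize}
\item The set $\log\Delta$ lies between two additive lattices of rational points.
\item A finitely generated group of rational points is discrete, and a discrete subgroup spanning the Lie algebra is a lattice.
\item Any two lattices of rational points are commensurable.
\item A lattice meets a rational subgroup in a lattice, and its image under a surjective rational homomorphism is a lattice.
\end{itemize}

Let $S_j$ be the space of rational homogeneous polynomials of degree $j$ in $d$ variables. For a filtered nilmanifold $M=N/\Delta$, the Lie algebra of $\cP(N)$ is
\[
\fp=\bigoplus_j\fn_j\otimes_\Q S_j .
\]
For a subgroup $H\subset N$, let $\cP(H)$ consist of the $H$-valued elements of $\cP(N)$, and put $\cP_0(H):=\{p\in\cP(H):p(0)=1\}$. The group $\cP(\Delta)$ is discrete, consists of rational points and spans $\fp$, so it is indeed a lattice. If $P\in Y(M)$ and $P(0)=\Delta$, then $P=g\Delta$ for some $g\in\cP_0(N)$. We call $y\in Y(M)$ \emph{rational} if $y=r\Delta$ with $r\in\cP(N)$ rational.

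\begin{lem}\label{lem:absorb}
Let $y\in Y(M)$ be rational. Then $y$ is periodic. If moreover $H\subset N$ is a rational subgroup and $q\geq1$, there are a lattice $\Sigma\subset H$ and a multiple $q'$ of $q$ such that, for every continuous $F$ on $\Z_q^d\times M$,
\[
F^y(t,u\Sigma):=F(t,u\,y(t))
\]
is a well-defined continuous function on $\Z_{q'}^d\times H/\Sigma$.
\end{lem}

\begin{proof}
Write $y=r\Delta$. The logarithm of $r(t)^{-1}r(t+t')$ is a rational polynomial in $(t,t')$ that vanishes at $t'=0$. If $q'$ is sufficiently divisible, it therefore lies in $\log\Delta$ whenever $t'\in q'\Z^d$. So $y$ is $q'$-periodic. Let $\Sigma$ be the intersection of $H$ with the finitely many stabilisers $r(t)\Delta r(t)^{-1}$.
\end{proof}

\subsection{Equidistribution}
A map $g\colon\Z^D\to N$ is \emph{polynomial of degree at most $k$} if $\log g$ is. A \emph{horizontal character} of $N$ is a non-zero rational homomorphism $N\to\R$.

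\begin{thm}[Leibman, Green--Tao]\label{thm:equi}
Let $N/\Delta$ be a nilmanifold and let $F$ be a continuous function on $\Z_q^D\times N/\Delta$.
\begin{enumerate}
\item For every polynomial $g\colon\Z^D\to N$, the averages of $F(t,g(t)\Delta)$ converge along every F{\o}lner sequence, always to the same limit.
\item Given $k$ and $\delta>0$, there is a finite set $\Xi$ of horizontal characters with the following property. If $g$ has degree at most $k$ and this limit differs from $\int F$ by more than $\delta$, then $\eta\circ g-\eta(g(0))$ has integer coefficients for some $\eta\in\Xi$.
\end{enumerate}
\end{thm}

Part (1) is in \cite{L2}. Part (2) is the limiting form of \cite[Thm.~8.6]{GT12}, in the equal-sides case proved in the erratum. To deduce it, assume first that $q=1$. By approximation we may take $F$ Lipschitz. Every $g$ of degree at most $k$ is adapted to the lower central series with each term repeated $k$ times. The cited theorem gives a finite set $\Xi$ and a constant $C$, independent of $g$, such that for each large $R$ some $\eta\in\Xi$ satisfies the following: for all $\alpha\neq0$, the coefficient of $\binom t\alpha$ in $\eta\circ g$ is within $CR^{-|\alpha|}$ of an integer. One $\eta$ serves for infinitely many $R$, and then $k!\,\eta$ is as required. For general $q$, apply this on each coset of $q\Z^D$ and multiply the characters by $q^k$.

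\subsection{Nilsequences}
The \emph{size} of a filtered nilmanifold is $|M|:=\sum_{j\geq0}\dim\fn_j$. A \emph{nilsequence of size $s$} is a function on $\Z^d$ of the form
\[
F[P](t):=F(t,P(t)),
\]
where $|M|=s$, $P\in Y(M)$, and $F\colon\Z_q^d\times M\to[0,1]$ is continuous for some $q$. Translating $F$ and $P$ by an element of $N$, we can always arrange that $P(0)=\Delta$. Let $\cN_{<s}$ be the set of nilsequences of size less than $s$.

We measure distances between functions on $\Z^d$ with the seminorm
\[
\|a\|:=\limsup_{R\to\infty}\frac1{(2R+1)^d}\sum_{t\in[-R,R]^d}|a(t)|.
\]
Let $\cB\subset[0,1]^{\Z^d}$ be the closure of the set of nilsequences in this seminorm.

\begin{lem}\label{lem:mean}
The set $\cB$ is $G$-invariant, and is closed under applying continuous maps $[0,1]^n\to[0,1]$. For $a\in\cB$ the averages over $[-R,R]^d$ have a limit $\Av(a)$, and $\Av$ is $G$-invariant. In particular, $G$ acts on $\cB$ by isometries.
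\end{lem}

\begin{proof}
For nilsequences this follows by taking products of nilmanifolds and from Theorem~\ref{thm:equi}(1). It passes to the closure by uniform continuity and the bound $\|a\circ\gamma\|\leq C_\gamma\|a\|$.
\end{proof}

\subsection{Host--Kra factors}
Let $(X,\mu,T)$ be a measure-preserving $\Z^d$-action on a standard probability space, not necessarily ergodic. For a subgroup $H\subset\Z^d$, let $\|\cdot\|_{U^k_H}$ be the Gowers--Host--Kra seminorm along $H$. There are invariant $\sigma$-algebras $\cZ_H^k$, increasing in $k$, such that for bounded $\phi$ we have $\|\phi\|_{U^k_H}=0$ if and only if $\E[\phi\mid\cZ^k_H]=0$ \cite[Thm.~2.4]{TZ}. We omit $H$ when $H=\Z^d$. We need five known facts.
\begin{enumerate}
\item[(Z1)] If $\phi$ is measurable for a $\Z^d$-invariant $\sigma$-algebra, then so is $\E[\phi\mid\cZ_H^k]$; see \cite[Cor.~2.5]{TZ}.
\item[(Z2)] $\cZ^k_H\cap\cZ^k_{H'}\subset\cZ^{2k-1}_{H+H'}$ modulo null sets \cite[Thm.~1.15]{TZ}.
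\item[(Z3)] If $H$ has finite index and $k\geq2$, then $\|\phi\|_{U^k}=0$ implies $\|\phi\|_{U^k_H}=0$. (Each of the $k$ averages defining the seminorm can be taken last, and is then an average of non-negative terms. Restrict them to $H$ one at a time.)
\item[(Z4)] Let $c_1,\dots,c_r$ be distinct integers, $u\in\Z^d$, and $\phi_1,\dots,\phi_r$ bounded. If some $\phi_i$ satisfies $\E[\phi_i\mid\cZ^k_{\Z u}]=0$ for all $k$, then the Ces\`aro averages in $n$ of $\int\prod_i\phi_i\circ T^{c_inu}\,d\mu$ tend to $0$. This is \cite[Thm.~12.1]{HK05}, applied to the ergodic components of $T^u$.
\item[(Z5)] If the action is ergodic, then $\cZ^k$ is an inverse limit of nilsystems \cite{HK05,Gr}, \cite[Thm.~1.2]{CS}.
\end{enumerate}

Two standard remarks go with (Z5). First, a $\cZ^k$-measurable function remains so on almost every ergodic component (cf.\ \cite[Ch.~8, Prop.~18]{HK18}). Indeed, such measurability means that $\phi(x_0)$ agrees almost everywhere, for the cube measure $\mu^{[k]}$, with a function of the other vertices; and $\mu^{[k]}$ is the average of the cube measures of the components. Second, the groups in (Z5) may be disconnected, but every such nilsystem embeds in one whose group is connected and simply connected \cite[\S1.11]{L1}. So a continuous $[0,1]$-valued function, evaluated along an orbit, is a nilsequence in our sense.

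\section{Reduction to limits of nilsequences}\label{sec:HK}

This section follows the argument of \cite[\S3]{FM} to prove the next statement.

\begin{prop}\label{prop:field}
Let $\Lambda$ be an invariant random subset. There is a $G$-invariant random field $a$, almost surely in $\cB$, such that $\Lambda$ has the law of $\{t:U_t<a(t)\}$. Here the $U_t$ are uniform in $[0,1]$, independent of each other and of $a$.
\end{prop}

Let $\mu$ be the law of $\Lambda$ on $X=\{0,1\}^{\Z^d}$, and let $T^tx:=x\circ\tau_t$. Put
\[
\phi(x):=x(0),\qquad h:=\E\Bigl[\phi\Bigm|\bigvee_k\cZ^k\Bigr],\qquad \psi:=\phi-h .
\]
The group $\Gamma$ permutes the $\sigma$-algebras $\cZ^k_H$ as it permutes the subgroups $H$. Since $\phi$ is $\Gamma$-invariant, so are $h$ and $\psi$.

\begin{lem}\label{lem:bessel}
$\E[\psi\mid\cZ^k_H]=0$ for all $k$ and all $H\neq0$.
\end{lem}

\begin{proof}
We use downward induction on the rank of $H$. Rank $d$ is (Z3). Otherwise, choose $H_1,H_2,\dots$ in the $\Gamma$-orbit of $H$ spanning distinct subspaces of $\Q^d$, and let $v_n:=\E[\psi\mid\cZ^k_{H_n}]$. For $m\neq n$, the function $\E[v_m\mid\cZ^k_{H_n}]$ is $\cZ^{2k-1}_{H_m+H_n}$-measurable by (Z1) and (Z2). As $H_m+H_n$ has larger rank than $H$,
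\[
\langle v_n,v_m\rangle=\langle\psi,\E[v_m\mid\cZ^k_{H_n}]\rangle=0 .
\]
Also $\langle\psi,v_n\rangle=\|v_n\|_2^2$, so Bessel's inequality gives $\sum_n\|v_n\|_2^2\leq\|\psi\|_2^2$. By $\Gamma$-invariance every term equals $\|\E[\psi\mid\cZ^k_H]\|_2^2$, which must then vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
Set $a(t):=h(T^tx)$ with $x\sim\mu$. This field is $G$-invariant because $h$ is $\Gamma$-invariant. On almost every ergodic component, (Z5) shows that $h$ is an $L^1$-limit of continuous $[0,1]$-valued functions on nilsystem factors. By the pointwise ergodic theorem, $a\in\cB$ almost surely.

Let $t_1,\dots,t_r$ be distinct. Choose a linear map $c\colon\Z^d\to\Z$ that separates them, and a non-zero $u\in\ker c$. The shears $t\mapsto t+nc(t)u$ lie in $\Gamma$. Hence, for $\phi_i\in\{h,\psi\}$ and all $n$,
\[
\int\prod_i\phi_i\circ T^{t_i}\,d\mu=\int\prod_i(\phi_i\circ T^{t_i})\circ T^{c(t_i)nu}\,d\mu .
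\]
Average over $n$. By (Z4) and Lemma~\ref{lem:bessel}, the left side is $0$ as soon as some $\phi_i$ is $\psi$. Expanding $\phi=h+\psi$ gives $\mathbb P[t_1,\dots,t_r\in\Lambda]=\E\prod_ia(t_i)$. These probabilities determine the law of $\Lambda$.
\end{proof}

\section{Nilsequences of least size}\label{sec:minimal}

We now show that an approximation whose size cannot be lowered is rigid in two ways. Fix a filtered nilmanifold $M=N/\Delta$ of size $s$, with $\fn_{k+1}=0$, and a continuous function $F\colon\Z_q^d\times M\to[0,1]$.

\subsection{Finiteness}

\begin{lem}\label{lem:finite}
Let $a\in\cB$ and $\delta<\dist(a,\cN_{<s})$. Only finitely many $P\in Y(M)$ satisfy $P(0)=\Delta$ and $\|a-F[P]\|\leq\delta$.
\end{lem}

\begin{proof}
Suppose that $P_1,P_2,\dots$ are distinct solutions. Replacing $a$ by a nearby nilsequence and increasing $\delta$ slightly, we may assume that $a=F'[P']$, where $P'\in Y(M')$, $M'=N'/\Delta'$ and $P'(0)=\Delta'$. After replacing $q$ by a multiple, we regard both $F'$ and $F$ as functions on $\Z_q^d\times M'\times M$.

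Choose a rational subgroup $H\subset N'\times N$ of least dimension with the following property: for some rational $y\in Y(M'\times M)$, infinitely many pairs $(P',P_n)$ lie in $\cP_0(H)y$. The group $N'\times N$ has this property, with $y$ the base point. Discard the other indices and write
\[
(P',P_n)=p_ny,\qquad p_n\in\cP_0(H).
\]
The stabiliser $\Pi$ of $y$ in $\cP_0(H)$ is a lattice. Let $\Sigma\subset H$ and $q'$ be given by Lemma~\ref{lem:absorb}.

\emph{Step 1 (the $p_n$ equidistribute in the limit).} We claim that for every continuous $\Phi$ on $\Z_{q'}^d\times H/\Sigma$,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\Av_t\Phi(t,p_n(t)\Sigma)=\int\Phi .
\end{equation}
If not, Theorem~\ref{thm:equi}(2) gives a single horizontal character $\eta$ of $H$ such that $\eta\circ p_n\in\Z[t]$ for infinitely many $n$. The map $p\mapsto\eta\circ p$ is a rational homomorphism from $\cP_0(H)$ onto a space $V$ of real polynomials. The lattices $\eta\circ\Pi$ and $V\cap\Z[t]$ are commensurable, so infinitely many $\eta\circ p_n$ are integral and lie in one coset of $\eta\circ\Pi$. Multiplying these $p_n$ on the right by elements of $\Pi$, we can make all the $\eta\circ p_n$ equal to $\eta\circ r$ for one rational $r\in\cP_0(H)$. Then
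\[
p_ny=(p_nr^{-1})(ry)\in\cP_0(\ker\eta)\,ry ,
\]
which contradicts the choice of $H$.

\emph{Step 2 (the group $L:=H\cap(1\times N)$ is non-trivial).} Otherwise the first projection embeds $\cP_0(H)$ in $\cP(N')$. The stabiliser $\Pi'\subset\cP_0(H)$ of the first component of $y$ is then discrete. It contains the lattice $\Pi$, so $[\Pi':\Pi]<\infty$. All the $p_ny$ have the same first component $P'$, so all the $p_n$ lie in $p_1\Pi'$. Hence $p_ny$ takes finitely many values, a contradiction.

\emph{Step 3 (averaging over $L$ lowers the size).} Put $\Phi':=(F')^y$ and $\Phi:=F^y$. Along $(t,p_n(t)\Sigma)$ these functions take the values $a(t)$ and $F[P_n](t)$. So \eqref{eq:limit} gives $\int|\Phi'-\Phi|\leq\delta$.

The groups $L$ and $L':=H\cap(N'\times1)$ are rational and normal in $H$. The function $\Phi'$ is $L$-invariant, and $\Phi$ is $L'$-invariant. Average $\Phi$ over the compact orbits of $L$:
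\[
\bar\Phi(t,u\Sigma):=\int_{L/(L\cap\Sigma)}\Phi(t,ul\Sigma)\,dl .
\]
This function is continuous and $LL'$-invariant, and $\int|\Phi'-\bar\Phi|\leq\delta$ by Jensen's inequality.

Thus $b_n(t):=\bar\Phi(t,p_n(t)\Sigma)$ is a nilsequence on a nilmanifold of the group $H/LL'$, filtered by the images of the spaces $\fh\cap(\fn_j'\times\fn_j)$. Since $L'$ is the kernel of the projection $H\to N$, the $j$th image has dimension at most $\dim\fn_j$. Since $L\neq1$, the inequality is strict for $j=0$. Hence $b_n\in\cN_{<s}$. But \eqref{eq:limit} gives $\|a-b_n\|\to\int|\Phi'-\bar\Phi|\leq\delta$, contrary to the hypothesis on $\delta$.
\end{proof}

\subsection{Equidistribution of orbits}
The operators by which $G$ acts on $S_0\oplus\dots\oplus S_k$ span a finite-dimensional $\Q$-vector space, and $\Gamma$ is generated by elementary matrices. So we can fix elementary matrices $u_1,\dots,u_m$ such that this space is already spanned by the values of the polynomial map
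\[
w\colon\Z^m\times\Z^d\to G,\qquad w(n,t):=u_1^{n_1}\cdots u_m^{n_m}\tau_t .
\]
Call $P\in Y(M)$ \emph{generic} if the points $P\circ w(n,t)$ equidistribute in $Y(M)$ along every coset of every finite-index subgroup of $\Z^{m+d}$.

\begin{lem}\label{lem:generic}
If $P(0)=\Delta$ and $P$ is not generic, then $F[P]\in\cN_{<s}$.
\end{lem}

\begin{proof}
The $S_j$ are absolutely irreducible $\Gamma$-modules, by Zariski density of $\Gamma$ in $\SL_d$. They have distinct dimensions because $d\geq2$. By the density theorem for semisimple modules,
\begin{equation}\label{eq:density}
\Q[\Gamma]\longrightarrow\End(S_0)\times\dots\times\End(S_k)\quad\text{is surjective.}
\end{equation}

Write $P=\exp(g)\Delta$ with $g\in\fp$ and $g(0)=0$. Apply Theorem~\ref{thm:equi}(2) to the nilmanifold $Y(M)$ and the polynomial map $(n,t)\mapsto\exp(g\circ w(n,t))$. We obtain a non-zero rational linear form $\xi$ on $\fp$, vanishing on $[\fp,\fp]$, such that
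\[
\xi(g\circ\gamma)\equiv\xi(g)\pmod\Q
\]
for every value $\gamma$ of $w$. Any element of $G$ acts as a rational combination of these values. The coefficients sum to $1$, since constants are fixed. So the congruence holds for all $\gamma\in G$. By \eqref{eq:density}, the projection onto $S_0$ is also such a combination, and it sends $g$ to $0$. Therefore $\xi(g\circ\gamma)\in\Q$ for all $\gamma\in G$.

Consider the space
\[
\fp':=\{p\in\fp:\xi(p\circ\gamma)=0\text{ for all }\gamma\in G\}.
\]
It is proper, rational and $G$-invariant, and it contains $[\fp,\fp]$. We have just shown that $g$ is rational modulo $\fp'$. Hence $P=py$ with $p\in\exp\fp'$ and $y\in Y(M)$ rational.

By \eqref{eq:density}, $\fp'=\bigoplus_j\fh_j\otimes S_j$ for some rational subspaces $\fh_j\subset\fn_j$. Invariance under translations gives $\fh_{j+1}\subset\fh_j$. As $\fp'$ is a subalgebra, $[\fh_i,\fh_j]\subset\fh_{i+j}$. So $(\fh_j)$ is a filtration of $H:=\exp\fh_0$, and its size is less than $s$ because $\fp'\neq\fp$. Lemma~\ref{lem:absorb} now gives $F[P]=F^y[p\Sigma]\in\cN_{<s}$.
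\end{proof}

\section{From nilsequences to invariant couplings}\label{sec:coupling}

\subsection{Choosing an approximation at random}

\begin{prop}\label{prop:coupling}
Let $a$ be a $G$-invariant random field, almost surely in $\cB$, and let $\varepsilon>0$. There are $M,q,f$ and a $G$-invariant coupling of $a$ with a Haar-distributed pair $(A,P)\in G_q\times Y(M)$ such that
\[
\E\,|a(0)-f(A0,P(0))|\leq2\varepsilon .
\]
\end{prop}

\begin{proof}
\emph{Step 1 (a $\Gamma$-equivariant choice).} Up to isomorphism there are countably many filtered nilmanifolds, as each is described by finitely many rational numbers. For each $M$ and $q$, fix a countable uniformly dense set of continuous functions $\Z_q^d\times M\to[0,1]$. List all the quadruples $(M_i,q_i,F_i,\delta_i)$, $i\geq1$, with $F_i$ in this set and $\delta_i\in\Q\cap(0,\varepsilon)$. For $a\in\cB$ put
\[
E_i(a):=\bigl\{(A,P)\in G_{q_i}\times Y(M_i):\ P(0)=\Delta_i,\ \|a-F_i(A\,\cdot\,,P(\cdot))\|\leq\delta_i\bigr\}.
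\]
Whenever a nilsequence is at distance less than $\varepsilon$ from $a$, some $E_i(a)$ with $M_i$ of the same size is non-empty.

Among the indices with $E_i(a)\neq\emptyset$ and $|M_i|$ least, let $i=i(a)$ be the first. Then
\[
\dist(a,\cN_{<|M_i|})\geq\varepsilon>\delta_i .
\]
Apply Lemmas~\ref{lem:finite} and~\ref{lem:generic} to the finitely many functions $F_i(A\,\cdot\,,\cdot)$. They show that $E_i(a)$ is finite, and that $P$ is generic for every $(A,P)\in E_i(a)$. By Lemma~\ref{lem:mean}, for $\gamma\in\Gamma$ we have $i(a\circ\gamma)=i(a)$ and $E_i(a\circ\gamma)=E_i(a)\circ\gamma$.

Sample $a$, and then choose $(A,P)$ uniformly in $E_{i(a)}(a)$. This procedure is measurable. The relation $(A,P)\in E_i(a)$ is Borel, so its projection is analytic, and $i(a)$ is Borel off a null set. Finite sections of a Borel set can be enumerated in a Borel way; see \cite[Thms.~21.10, 18.10]{Ke}.

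Restricting the law of $(a,A,P)$ to the event $i(a)=i$ gives a $\Gamma$-invariant measure $\lambda_i$ on the compact space
\[
\Omega_i:=[0,1]^{\Z^d}\times G_{q_i}\times Y(M_i).
\]
Let $\kappa_i$ be its mass, so that $\sum_i\kappa_i=1$.

\emph{Step 2 (averaging over translations).} Let $\Phi\colon\Omega_i\to[0,1]$ be continuous, and let $z=(a,A,P)$ with $a\in\cB$. The functions $z\mapsto a(t')$ and $z\mapsto F(At',P(t'))$, for $t'\in\Z^d$ and $F$ continuous, separate the points of $\Omega_i$. By the Stone--Weierstrass theorem and Lemma~\ref{lem:mean}, the sequence $t\mapsto\Phi(z\circ\tau_t)$ lies in $\cB$. So the formula
\[
\int\Phi\,d\rho_i:=\int\Av_t\Phi(z\circ\tau_t)\,d\lambda_i(z)
\]
defines a translation-invariant measure $\rho_i$ of mass $\kappa_i$. It is also $\Gamma$-invariant, because $\tau_t\gamma=\gamma\tau_{\gamma^{-1}t}$ and both $\lambda_i$ and $\Av$ are $\Gamma$-invariant.

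The law of $a$ is translation-invariant, so by dominated convergence it is the sum of the first marginals of the $\rho_i$. By the definition of $E_i$,
\begin{equation}\label{eq:error}
\int|a(0)-F_i(A0,P(0))|\,d\rho_i\leq\varepsilon\kappa_i .
\end{equation}

\emph{Step 3 (the law of $(A,P)$ is Haar).} Let $\beta$ be a function on $G_{q_i}$, and let $\Psi$ be continuous on $Y(M_i)$ with $\int\Psi=0$. Since $\lambda_i$ is $\Gamma$-invariant, we may replace $\tau_t$ by $w(n,t)$ and average over $n$ as well:
\[
\int\beta(A)\Psi(P)\,d\rho_i=\int\Av_{n,t}\bigl[\beta(A\circ w(n,t))\,\Psi(P\circ w(n,t))\bigr]\,d\lambda_i .
\]
The first factor is periodic in $(n,t)$ and $P$ is generic, so the right side is $0$. Thus, when $\kappa_i>0$, the map $P$ is Haar-distributed and independent of $A$ under $\rho_i/\kappa_i$. The law of $A$ is $G$-invariant, hence uniform.

\emph{Step 4 (merging the indices).} Choose $J$ with $\sum_{i>J}\kappa_i\leq\varepsilon$. Put $q:=q_1\cdots q_J$ and $M:=\T\times M_1\times\dots\times M_J$. Here $\T$ carries the filtration $\R\supset0$, so that $Y(\T)$ consists of the constant maps. Partition $\T$ into intervals $I_i$ of lengths $\kappa_i$, and set
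\[
f(t,\theta,x_1,\dots,x_J):=\sum_{i\leq J}\mathbf 1_{I_i}(\theta)F_i(t,x_i).
\]

Pick $i$ with probability $\kappa_i$, and then $(a,A_i,P_i)$ with law $\rho_i/\kappa_i$. Independently, pick $\theta$ uniformly in $I_i$, and pick $P_j\in Y(M_j)$ with Haar law for each $j\leq J$ other than $i$. Finally, pick $A\in G_q$ uniformly among the lifts of $A_i$ if $i\leq J$, and uniformly in $G_q$ otherwise. With $P:=(\theta,P_1,\dots,P_J)$, the pair $(A,P)$ is Haar-distributed and the law of $(a,A,P)$ is $G$-invariant. The bound follows from \eqref{eq:error} and the choice of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a$ from Proposition~\ref{prop:field}, and apply Proposition~\ref{prop:coupling} with $\varepsilon/2$. Use one family of uniform variables $U_t$, independent of $(a,A,P)$, to form both
\[
\{t:U_t<a(t)\}\qquad\text{and}\qquad\{t:U_t<f(At,P(t))\}.
\]
This is an invariant coupling of $\Lambda$ with $\Lambda(M,q,f)$. The origin lies in the symmetric difference with probability $\E\,|a(0)-f(A0,P(0))|\leq\varepsilon$.
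\end{proof}

The lemmas of \S\ref{sec:minimal} only produce subquotients of $N$. So if $a$ is almost surely a limit of nilsequences with $N$ abelian, the proof can be run within abelian groups, and $M$ can be taken to be a torus.

\subsection{Periodic approximation}

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
By Theorem~\ref{thm:main} it suffices to approximate $\Lambda(M,q,f)$. By $L^1$-approximation we may assume that $f$ is continuous. Let $\Delta\subset\Delta_1\subset\Delta_2\subset\cdots$ be lattices exhausting the rational points of $N$. The sets $\cP(\Delta_n)/\cP(\Delta)\subset Y(M)$ are finite and $G$-invariant, and consist of periodic maps by Lemma~\ref{lem:absorb}. Any limit of their uniform measures is invariant under the maps $t\mapsto\exp(t^\alpha v)$ with $v\in\fn_{|\alpha|}$ rational. These generate a dense subgroup of $\cP(N)$, so the limit is Haar measure.

Now take $P$ uniform in the $n$th finite set, $A$ uniform in $G_q$, and uniform variables $U$ indexed by $\Z_n^d$, all independent. The random set $\{t:U_{t\bmod n}<f(At,P(t))\}$ is invariant and takes finitely many values, all periodic. It converges in law to $\Lambda(M,q,f)$.
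\end{proof}

\section{Tori are not enough}\label{sec:counter}

We prove Theorem~\ref{thm:counter} by looking along one line. Put $t_n:=e_1+ne_2$. Let $\omega_n:=1$ if $t_n\in\LH$, and $\omega_n:=-1$ otherwise. The first half of the next lemma is the well-known fact that bracket quadratics do not correlate with polynomial phases.

\begin{lem}\label{lem:heis}
Fix $q\geq1$.
\begin{enumerate}
\item Almost surely, $\frac1R\sum_{n=1}^R\omega_{qn}e^{2\pi ip(n)}\to0$ for all real polynomials $p$ simultaneously.
\item The word $(\omega_q,\omega_{2q},\dots,\omega_{Rq})$ takes at most $R^{O(1)}$ values as $R\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N=\R^3$ with the product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$, and let $\Delta=\Z^3$. The map $(x,y,z)\mapsto z-x\lfloor y\rfloor\bmod1$ is well defined on $N/\Delta$. It is continuous almost everywhere and sends Haar measure to Haar measure.

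Almost surely, $1$ and the slopes of $\ell_1,\ell_2$ in the direction $e_2$ are linearly independent over $\Q$. The horizontal characters of $N$ are rational combinations of $x$ and $y$. So, by Theorem~\ref{thm:equi}, the sequence
\[
\bigl(\ell_1(t_{qn}),\ \ell_2(t_{qn}),\ Q(t_{qn})+p(n)\bigr)\Delta
\]
equidistributes for every $p$. Hence $\vartheta(t_{qn})+p(n)$ equidistributes in $\T$ for every $p$. In particular $\vartheta(t_{qn})$ does, and $e^{2\pi i(j\vartheta(t_{qn})+p(n))}$ has mean $0$ for each integer $j\neq0$. Now approximate $\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}$ in $L^1(\T)$ by trigonometric polynomials with no constant term.

(2) On the line, $\ell_1,\ell_2,Q$ are given by seven bounded coefficients. The integers $\lfloor\ell_2(t_{qn})\rfloor$, $1\leq n\leq R$, are determined by the position of two coefficients relative to $O(R^2)$ lines in $\R^2$. Given these integers, the word is determined by the position of the other five relative to $O(R^3)$ hyperplanes in $\R^5$.
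\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\Lambda'$ be a toral process with data $K,f$. Let $u\in\Gamma$ be the elementary matrix with $u^ne_1=t_n$, and take $B$ from $(*)$ for $\gamma=u$. The map $P\mapsto B\circ P\circ u$ is an injective endomorphism of the compact Lie group $K$, hence an automorphism. Let $\sigma$ be its product with the shift, acting on $\tilde K:=K\times\T^\Z$. Identify $\T$ with $[0,1)$, and put
\[
W:=\{(P,U)\in\tilde K:U_0<f(P(e_1))\}.
\]
Since $f\circ B=f$, we have $\sigma^n(P,U)\in W$ exactly when $U_n<f(P(t_n))$. So for a Haar-random $z\in\tilde K$, the set $\{n:\sigma^nz\in W\}$ has the law of $\{n:t_n\in\Lambda'\}$.

Given a translation-invariant coupling of $\LH$ and $\Lambda'$, draw $z$ from its conditional law given $\{n:t_n\in\Lambda'\}$. The law of $(\omega,z)$ is then invariant under the product of the shift and $\sigma$. For every character $\chi$ of $\tilde K$ and all $q,R\geq1$, it follows that
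\begin{equation}\label{eq:corr}
\E[\omega_0\chi(z)]=\E\Bigl[\frac1R\sum_{n=1}^R\omega_{qn}\chi(\sigma^{qn}z)\Bigr].
\end{equation}
We claim that this is $0$. View the character group of $\tilde K$ additively, as a $\Z[\sigma]$-module. A \emph{$q$-relation} is a non-zero polynomial $r$ with coefficients in $\{0,\pm1\}$ such that $r(\sigma^q)\chi=0$.

\emph{Case 1: for some $q$ there is no $q$-relation.} We use the Riesz product estimate behind Rudin's inequality \cite{Ru}. For real $\lambda$ and constants $c_n$ of modulus $1$, convexity gives
\begin{align*}
\E\exp\Bigl(\lambda\operatorname{Re}\sum_{n=1}^Rc_n\chi(\sigma^{qn}z)\Bigr)
&\leq\E\prod_{n=1}^R\Bigl(\cosh\lambda+\sinh\lambda\,\operatorname{Re}\bigl(c_n\chi(\sigma^{qn}z)\bigr)\Bigr)\\
&=(\cosh\lambda)^R\leq e^{R\lambda^2/2}.
\end{align*}
So for each fixed word $(c_n)$, the average $\frac1R\sum c_n\chi(\sigma^{qn}z)$ exceeds $\delta$ in modulus with probability at most $4e^{-\delta^2R/4}$. By Lemma~\ref{lem:heis}(2) and a union bound, the right side of \eqref{eq:corr} tends to $0$.

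\emph{Case 2: for every $q$ there is a $q$-relation $r_q$.} As $\sigma$ is invertible, we may assume $r_q(0)\neq0$. Tensor the character group with $\Q$. The minimal polynomial of $\sigma$ at $\chi$ divides every $r_q(X^q)$. So it has integer coefficients, and its roots $\zeta$ satisfy $0<|\zeta|^q<2$ for all $q$. By Kronecker's theorem they are roots of unity. Hence $(\sigma^q-1)^j\chi$ is a torsion element for some $q$ and $j$.

The torsion subgroup of the character group is finite. Replacing $q$ by a multiple, we get $(\sigma^q-1)^{j+1}\chi=0$. Then for every $z$ there is a real polynomial $p$ with $\chi(\sigma^{qn}z)=e^{2\pi ip(n)}$. By Lemma~\ref{lem:heis}(1), the right side of \eqref{eq:corr} again tends to $0$.

Characters span $L^2(\tilde K)$, so $\E[\omega_0\mid z]=0$. Thus $\omega_0$ is a fair sign independent of the event $\{t_0\in\Lambda'\}=\{z\in W\}$. The site $t_0$ therefore lies in the symmetric difference with probability $1/2$, and by translation invariance so does the origin.
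\end{proof}

The example conflicts with the reduction to an abelian identity component in \cite[Lemma~5.5]{FM}. The contradiction that closes the proof of that lemma is obtained at a level $k\geq1$ of the lower central series. The two non-commuting directions of the Heisenberg group lie at level $0$.

\end{document}
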